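\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\Mar}{\mathit{Mar}}

\title{On the Separability of Stochastic Points, via the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ red and $N\ge n$ blue stochastic points in general position in $\R^d$. Xue, Li and Janardan proved that the probability that the existing points are linearly separable can be computed in linear space, in $O(nN^{d-1})$ time for $d\ge3$ and $O(\min\{nN\log N,N^2\})$ time for $d=2$. Their proof constructs a canonical separator for each separable instance. We give a simpler proof in which no separator is chosen. The separating directions of an instance form an open convex set, whose Euler characteristic detects whether it is empty. Taking expectations gives an explicit formula for the probability, as a signed sum over the faces of $n$ hyperplane arrangements, and a standard sweep evaluates the sum. The same sweep yields their $O(nN^d)$ bound for the expected separation-margin. All bounds hold in both the unipoint and the multipoint model.
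\end{abstract}

\section{Introduction}
A set of red and blue points in $\R^d$ is linearly separable if some hyperplane has the two colors strictly on opposite sides. When the points are uncertain, separability is a random event. In the \emph{unipoint} model, each point exists at its given location with a given probability, independently of the others. In the \emph{multipoint} model, each uncertain point independently occupies at most one of finitely many locations \cite{AHSYZ}. In either model one would like to compute the \emph{separable-probability} (SP) and the \emph{expected separation-margin} (ESM) without going through the exponentially many outcomes. The following theorem achieves this.

\begin{theorem}[Xue, Li and Janardan \cite{XLJ}]\label{main}
Let $d\ge2$ be a constant, and let $S$ be a stochastic dataset in general position in $\R^d$, with $n$ locations of one color and $N\ge n$ of the other. In both models, and using $O(N)$ space,
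\begin{enumerate}
\item[(a)] the SP of $S$ can be computed in $O(nN^{d-1})$ time if $d\ge3$, and in $O(\min\{nN\log N,N^2\})$ time if $d=2$;
\item[(b)] the ESM of $S$ can be computed in $O(nN^d)$ time.
\end{enumerate}
\end{theorem}

The main difficulty lies in part (a), where a separable outcome has infinitely many separators and must be counted exactly once. This paper gives a short, complete proof of the theorem. Our contributions are the following.
\begin{enumerate}
\item[(1)] We prove an explicit formula for the SP by counting \emph{all} separating directions, with signs. The proof takes two paragraphs, is the same in every dimension, and needs no general position. (See Section~\ref{sec:formula}.)
\item[(2)] We evaluate the formula within the bounds of part (a), in the given coordinates and without recursion. (See Section~\ref{sec:compute}.)
\item[(3)] We obtain part (b) from the same enumeration routine, with one argument for all $d\ge2$. (See Section~\ref{sec:margin}.)
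\end{enumerate}
The proofs of Theorems~\ref{euler}, \ref{formula}, \ref{charge}, \ref{list} and \ref{support} are collected in Appendix~\ref{app:proofs}. The only nontrivial result used without proof is the topological sweep of a planar line arrangement, on which the earlier algorithms also rely. The lower bounds of \cite{XLJ} and its extensions to polytopes and balls are separate results, which we do not revisit.

\subsection{Related work}
Agarwal et al.\ \cite{AHSYZ} computed the probability that a query point lies in the convex hull of stochastic points. Two of their devices reappear here: conditioning on an extreme existing point, and updating a product of probabilities while a hyperplane rotates.

Fink et al.\ \cite{FHKS} computed the SP in $O(N^d)$ time, using an auxiliary anchor point and inclusion-exclusion. They also treat degenerate inputs, which Theorem~\ref{main} does not cover. The use of topological sweep for this problem is due to them.

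Independently, Xue et al.\ \cite{XLJ} proved Theorem~\ref{main} by assigning to each separable instance an \emph{extreme separator}. They project the instance onto a rotating hyperplane and prove that the inseparable projections form a closed arc. A dimension count shows that at an end of this arc there is a unique weak separator, and an orientation rule tells the two ends apart. If the arc is empty, the construction recurses in dimension $d-2$. This requires a strengthened form of general position, which a further algorithm enforces by a change of coordinates. Our proof needs none of these steps. In their place it uses the additivity of the Euler characteristic and the standard device of charging a face of an arrangement to its lexicographically smallest vertex. The price is that our sum has terms of both signs, which makes no difference in exact arithmetic. For the ESM we keep the grouping by support sets from \cite{XLJ}, and simplify only the enumeration.

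The Euler characteristic is a familiar source of probabilistic identities. Naiman and Wynn \cite{NW} used it to shorten inclusion-exclusion formulas, and Kabluchko, Last and Zaporozhets \cite{KLZ} used it to prove identities for the convex hulls of all subsets of a point set. Closest in spirit is recent work of Kabluchko \cite{K}, who applies it to arrangements to study the probability that the convex hull of a symmetric random walk misses the origin. We are not aware of an earlier use of it for computing the SP.

\subsection{Basic notations and preliminaries}
We write $S=S_R\cup S_B$ and name the colors so that $|S_R|=n\ge1$ and $|S_B|=N$. General position means that any $d+1$ or fewer points are affinely independent. We assume $|S|>d$, since smaller inputs can be solved by brute force. We fix an order on $S$ in which \emph{all blue points precede all red points}.

A point $a$ exists with probability $p_a$, and the set $T=T_R\cup T_B$ of existing points is called the \emph{instance}. As in \cite{XLJ}, an instance that lacks a color is separable and has margin $0$. We work in the unipoint model until Appendix~\ref{app:multi}. Running times refer to the real RAM.

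A \emph{cell} is the solution set, if nonempty, of finitely many linear equations and strict linear inequalities. The \emph{faces} of the arrangement of a family of linear forms are the cells obtained by prescribing a sign $-$, $0$ or $+$ for every form. The next theorem is the classical additivity of the Euler characteristic. We include its usual proof; see also \cite[Lemma~2.1]{K}.

\begin{theorem}\label{euler}
If a cell $U$ is the disjoint union of cells $F_1,\dots,F_m$, then $\sum_i(-1)^{\dim F_i}=(-1)^{\dim U}$.
\end{theorem}

We use \emph{topological sweep} in the following form \cite{EG,RSS}. Given $m$ distinct non-vertical lines in the plane, one can visit all crossing points, each with the lines through it, in $O(m^2)$ time and $O(m)$ space, so that the crossings on each line are visited from left to right. Parallel and concurrent lines are allowed.

\section{Separable-probability}\label{sec:sp}
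The directions that separate an instance form either the empty set or a $d$-dimensional cell. However this set is cut into cells $F$, Theorem~\ref{euler} says that the signs $(-1)^{d-\dim F}$ add up to $0$ in the first case and to $1$ in the second. It therefore suffices to cut it, for every instance, into pieces taken from one short list.

\subsection{A signed formula}\label{sec:formula}
For a red point $r$ and any $a\in S$, define a linear form in $u\in\R^d$ by
\[
\ell^r_a(u)=\begin{cases}u\cdot(a-r)&\text{if $a$ is blue},\\ u\cdot(r-a)&\text{if $a$ is red}.\end{cases}
\]
Think of the hyperplane through $r$ whose normal $u$ points to the blue side. Then $\ell^r_a(u)<0$ means that $a$ is on the wrong side. Let $\mathcal A_r$ be the set of faces of the arrangement of these forms.

We say that $a$ \emph{conflicts} with a pair $(r,F)$, where $F\in\mathcal A_r$, if $\ell^r_a<0$ on $F$, or if $\ell^r_a=0$ on $F$ and $a$ precedes $r$. Let $\tau(r,F)$ be the probability that $r$ exists and no conflicting point does. In the unipoint model,
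\[
\tau(r,F)=p_r\prod_{a\text{ conflicts with }(r,F)}(1-p_a).
\]

\begin{theorem}\label{formula}
For any finite bichromatic set $S$ and any distribution of the instance $T\subseteq S$, the separable-probability is
\begin{equation}\label{eq:formula}
\Sep(S)=\Pr[T_R=\emptyset]+\sum_{r\in S_R}\ \sum_{F\in\mathcal A_r}(-1)^{d-\dim F}\,\tau(r,F).
\end{equation}
\end{theorem}

For example, let a single red point $r$ lie inside a blue triangle in $\R^2$, whose vertices are absent with probabilities $q_i=1-p_i$. The six sectors, the six rays and the origin of $\mathcal A_r$ contribute $p_r$ times
\[
\Big(\sum_iq_i+\sum_{i<j}q_iq_j\Big)-2\sum_{i<j}q_iq_j+q_1q_2q_3=1-p_1p_2p_3 .
\]
Hence $\Sep(S)=1-p_rp_1p_2p_3$, as it should be.

The hyperplanes of $\mathcal A_r$ all pass through the origin, so there are $O(N^{d-1})$ faces. Thus \eqref{eq:formula} has $O(nN^{d-1})$ terms, and it remains only to add them up.

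\subsection{Computing the separable-probability}\label{sec:compute}
To avoid storing the arrangements, we add the terms in small batches, one for each ray.

\begin{definition}
Let $f_a$ $(a\in S)$ be linear forms on $\R^k$. For $v\ne0$ put
\[
Z(v)=\{a: f_a(v)=0\},\qquad Q(v)=\prod_{a:\,f_a(v)<0}(1-p_a).
\]
If the common zero set of the forms $f_a$ with $a\in Z(v)$ is a line, we call the set of positive multiples of $v$ a \emph{ray}, and $(v,Z(v),Q(v))$ a \emph{record} of this ray.
\end{definition}

We use $Q(v)$ in only one way. For disjoint $C,D\subseteq Z(v)$, the probability that all points of $C$ exist, while no point of $D$ and no point with $f_a(v)<0$ exists, is
\begin{equation}\label{eq:local}
Q(v)\prod_{a\in C}p_a\prod_{a\in D}(1-p_a).
\end{equation}

\begin{theorem}\label{charge}
Each face $F\ne\{0\}$ of $\mathcal A_r$ can be charged to one ray of $\mathcal A_r$, so that the sum of $(-1)^{d-\dim F}\tau(r,F)$ over the faces charged to a ray can be computed from a record of that ray in $O(1)$ time.
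\end{theorem}

\begin{theorem}\label{list}
Let $f_a$ $(a\in S)$ be linear forms on $\R^k$, where $k\in\{d,d+1\}$, and let $u$ denote the first $d$ coordinates. Suppose that only $O(1)$ forms vanish at any point with $u\ne0$. Then the rays on which $u\ne0$ can be listed, once each and with records, in $O(N)$ space. The time is $O(N^{k-1})$ if $k\ge3$, and $O(N\log N)$ if $k=2$.
\end{theorem}

The algorithm is now immediate. We compute $\Pr[T_R=\emptyset]$ and the $n$ terms with $F=\{0\}$ directly, in $O(nN)$ time. For each $r$, we list the rays of $\mathcal A_r$ by Theorem~\ref{list} with $k=d$; its hypothesis holds because a hyperplane contains at most $d$ points of $S$. As each ray appears, we add its batch to a running total by Theorem~\ref{charge}. The space is $O(N)$, and the time is $O(nN^{d-1})$ for $d\ge3$ and $O(nN\log N)$ for $d=2$.

For $d=2$ we may instead treat all red points at once. Apply Theorem~\ref{list} with $k=3$ to the forms $f_a(u,c)=u\cdot a-c$ for blue $a$ and $f_a(u,c)=c-u\cdot a$ for red $a$. On the plane $f_r=0$, parametrized by $u$, these are the forms $\ell^r_a$. So the rays of $\mathcal A_r$ are exactly the listed rays with $r\in Z(v)$, and all of them are processed in $O(N^2)$ time. This proves Theorem~\ref{main}(a).

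\section{Expected separation-margin}\label{sec:margin}
Here each separable instance with both colors has a unique best separator. Following \cite{XLJ}, we group the instances by the points nearest to it.

\subsection{Definitions}
Let $T$ be separable and contain both colors. Its \emph{margin} $\Mar(T)$ is the largest possible distance from a separator to the nearest point of $T$. All other instances have margin $0$. Put
\[
w_T(u)=\min_{b\in T_B}u\cdot b-\max_{a\in T_R}u\cdot a .
\]
The maximum of $w_T$ over the unit ball is $t_T=2\Mar(T)>0$. By homogeneity, every maximizer has length $1$. By concavity, the midpoint of two maximizers is again a maximizer. Hence the maximizer $u_T$ is unique.

The \emph{support set} of $T$ consists of the points that attain the minimum or the maximum in $w_T(u_T)$. We call a set \emph{tight} if it is its own support set. For a red point $r$, define linear forms on $\R^{d+1}$ by $g^r_a(u,t)=\ell^r_a(u)$ for red $a$ and $g^r_a(u,t)=\ell^r_a(u)-t$ for blue $a$.

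\begin{theorem}\label{support}
Every support set is tight. Let $C$ be tight, with first red point $r$. An instance $T$ has support set $C$ iff $C\subseteq T$ and $g^r_a(u_C,t_C)>0$ for all $a\in T\setminus C$. In that case $\Mar(T)=\Mar(C)$.
\end{theorem}

\subsection{Computing the expected separation-margin}
By Theorem~\ref{support}, the ESM is the sum, over the tight sets $C$, of $\Mar(C)$ times the probability that the support set is $C$. For a set of constant size, we can find $(u_C,t_C)$ and test tightness in $O(1)$ time. There are $O(nN^{d-1})$ candidates with $|C|\le d$, and we spend $O(N)$ time on each.

Now let $C$ be tight with $|C|>d$, and let $r$ be its first red point. The forms $g^r_a$ with $a\in C$ vanish at $(u_C,t_C)$. Their only common zero with $t=0$ is the origin, because the vectors $a-r$ span $\R^d$. So their common zero set is a line, and $(u_C,t_C)$ lies on a ray of the forms $g^r_a$ $(a\in S)$.

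At most $2d$ of these forms vanish at any point with $u\ne0$. Thus Theorem~\ref{list}, with $k=d+1$, lists the rays with $u\neq0$ in $O(N^d)$ time for each $r$. Given a record $(v,Z(v),Q(v))$, we examine the $O(1)$ subsets $C\subseteq Z(v)$ with $|C|>d$. We keep $C$ if it is tight, its first red point is $r$, and $(u_C,t_C)$ is a positive multiple of $v$. Every tight set with more than $d$ points is kept exactly once, and its probability is \eqref{eq:local} with $D=Z(v)\setminus C$. The total time is $O(nN^d)$ and the space is $O(N)$. This proves Theorem~\ref{main}(b).

\appendix
\section{Detailed proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{euler}}
To cut a cell by a hyperplane, replace it by its nonempty intersections with the hyperplane and with the two open sides. A cell is convex and open in its affine hull. So a cut either leaves it unchanged, or produces two cells of the same dimension and one of dimension one less. In both cases the sum of $(-1)^{\dim}$ is preserved. Now cut each of the families $\{U\}$ and $\{F_1,\dots,F_m\}$ by all hyperplanes that occur in the descriptions of $U,F_1,\dots,F_m$. Both turn into the same family, namely the faces of the arrangement of these hyperplanes that lie in $U$. \hfill$\square$

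\subsection{Proof of Theorem \ref{formula}}
Fix an instance $T$. Call $(r,F)$ \emph{valid} if $r\in T$ and no point of $T$ conflicts with $(r,F)$. Suppose that $T_R\ne\emptyset$, and let
\[
U=\{u\in\R^d: u\cdot a<u\cdot b\text{ for all }a\in T_R,\ b\in T_B\}.
\]
This is a $d$-dimensional cell if $T$ is separable (all of $\R^d$ if $T_B=\emptyset$), and it is empty otherwise. For any $u\in F$, the pair $(r,F)$ is valid iff $r$ is the first maximizer of $u\cdot a$ over $a\in T_R$, and $u\cdot r<u\cdot b$ for all $b\in T_B$. Hence each $u\in U$ lies in the face of exactly one valid pair, and each $u\notin U$ in the face of none.

So the faces of the valid pairs partition $U$. If $T_R=\emptyset$, then $T$ is separable and no pair is valid. By Theorem~\ref{euler}, every instance therefore satisfies
\[
\mathbf 1[T\text{ is separable}]=\mathbf 1[T_R=\emptyset]+\sum_{(r,F)\text{ valid}}(-1)^{d-\dim F}.
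\]
Taking expectations gives \eqref{eq:formula}. \hfill$\square$

\subsection{Proof of Theorem \ref{charge}}
Write $\ell_a=\ell^r_a$. By general position, any $d$ of the forms with $a\ne r$ are linearly independent. Let $A$ consist of the first $d$ points other than $r$. Then $\|u\|=\sum_{a\in A}|\ell_a(u)|$ is a norm, and it is linear on the closure $\overline F$ of each face. So for $F\ne\{0\}$ the set $P_F=\{u\in\overline F:\|u\|=1\}$ is a nonempty convex polytope. Its lexicographically smallest point is a vertex, so $d-1$ independent forms vanish there, and it lies on a ray. Charge $F$ to this ray.

Now take a record, scaled so that $\|v\|=1$. Exactly $d-1$ forms with $a\ne r$ vanish at $v$, and they are independent. Hence the faces with $v\in\overline F$ are obtained by giving these $d-1$ forms arbitrary signs and keeping all other signs as at $v$. For each of these $3^{d-1}$ faces, $d-\dim F$ is the number of zeros among the chosen signs. Moreover, $\tau(r,F)$ is given by \eqref{eq:local}, with $C=\{r\}$ and $D$ the set of conflicting points in $Z(v)$.

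It remains to test whether $v$ is the smallest point of $P_F$. In the description of $P_F$, drop the sign conditions of all points outside $A\cup Z(v)$. They hold strictly at $v$, so the resulting convex polytope $P'$ agrees with $P_F$ near $v$. If $v'$ is lexicographically smaller than $v$, so is every other point than $v$ on the segment between them. Thus $v$ is smallest in $P_F$ iff it is smallest in $P'$. As $P'$ has $O(1)$ constraints, this can be decided in $O(1)$ time. \hfill$\square$

\subsection{Proof of Theorem \ref{list}}
A ray with $u\ne0$ has exactly one point whose first nonzero coordinate is $\pm1$. So it suffices to list the vertices of the arrangement induced on each of the $2d$ hyperplanes $u_j=\pm1$, discarding those for which $u_j$ is not the first nonzero coordinate. Fix such a hyperplane $H$; it has dimension $k-1$.

In passing between a vertex $v$ and an incident edge, only the forms of $Z(v)$ change sign. Hence $Q$ can be updated in $O(1)$ time. (To allow $p_a=1$, we store a product as its number of zero factors together with the product of the others.) If $k=2$, then $H$ is a line, and we sort its vertices and walk along it.

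Let $k\ge3$. Go through the $O(N^{k-3})$ sets $I$ of $k-3$ points whose forms have a two-dimensional common zero set in $H$. On this plane each form is constant or vanishes on a line. Merge equal lines, choose coordinates in which none is vertical, and run a topological sweep. Each line stores the value of $Q$ on its edge just before its next crossing. The initial values cost $O(N)$ per line. At a crossing $v$, the set $Z(v)$ comes from the lines through $v$ and the forms that vanish on the whole plane. From the stored values we obtain $Q(v)$, and then the values on the outgoing edges, in $O(1)$ time. So each plane takes $O(N^2)$ time and $O(N)$ space.

Every crossing is a vertex in $H$. Conversely, at a vertex $v$ the forms of $Z(v)$ have gradients of rank $k-1$ on $H$. So some of our sets $I$ lie in $Z(v)$, and $v$ is a crossing for each of them. We report $v$ only for the lexicographically first such $I$, which can be recognized from $Z(v)$ in $O(1)$ time. \hfill$\square$

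\subsection{Proof of Theorem \ref{support}}
Let $u$ be a unit vector, and suppose that $C$ consists exactly of the points of $T$ that attain the minimum or the maximum in $w_T(u)$. Then $w_T=w_C$ near $u$. Both functions are concave, so $u$ maximizes one of them over the unit ball iff it maximizes the other.

If $C$ is the support set of $T$, apply this with $u=u_T$. We get $(u_C,t_C)=(u_T,t_T)$, so $C$ is tight, the margins agree, and the stated inequalities hold. Conversely, if $C\subseteq T$ is tight and the inequalities hold, apply it with $u=u_C$. Then $T$ is separable, $u_T=u_C$, and the support set of $T$ is $C$. \hfill$\square$

\section{Extension to multipoint model}\label{app:multi}
Now $S$ is the set of all locations. It is partitioned into independent groups, one for each uncertain point, and at most one member of a group exists. Theorems~\ref{formula} and~\ref{support} do not depend on the distribution, so only the evaluation of probabilities changes.

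For disjoint sets $C$ and $X$, the probability that all points of $C$ exist and none of $X$ does is a product over the groups $G$. The factor of $G$ is $0$ if $|G\cap C|\ge2$, is $p_a$ if $G\cap C=\{a\}$, and is $1-\sum_{a\in G\cap X}p_a$ otherwise. So a term that we computed directly still takes $O(N)$ time.

Let $\mu_G(v)$ be the sum of $p_a$ over the $a\in G$ with $f_a(v)<0$. Redefine $Q(v)=\prod_G(1-\mu_G(v))$, and include in the record the values $\mu_G(v)$ for the $O(1)$ groups that meet $Z(v)$. The probability described in \eqref{eq:local} is obtained from $Q(v)$ by replacing the factors of these groups, which takes $O(1)$ time.

To produce these records when $k=2$, keep all the $\mu_G$ in an array. When $k\ge3$, each line of the sweep also stores $\mu_G$, on its current edge, for the $O(1)$ groups with a member whose form vanishes on the whole line. Initialization still costs $O(N)$ per line. At a crossing $v$, each form of $Z(v)$ vanishes on some line through $v$. So for every group that meets $Z(v)$, the value of $\mu_G$ is known on an incoming edge. Its values at $v$ and on all incident edges follow by adding or subtracting $p_a$ for some $a\in Z(v)$, and no other factor of $Q$ changes around $v$. A crossing therefore still takes $O(1)$ time, and the space remains $O(N)$.

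\end{document}
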